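\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}

\newcommand\M{\mathcal{M}}
\newcommand\CE{\mathcal{E}}
\newcommand\E{\mathbb{E}}
\newcommand\Prob{\mathbb{P}}

\numberwithin{equation}{section}

\begin{document}

\title[A short proof of good-$\lambda$ inequalities]{A short proof of noncommutative good-$\lambda$ inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the moment estimate of Jiao, Os\k ekowski and Wu for noncommutative martingales which satisfy the good-$\lambda$ testing conditions. The function $\lambda\mapsto\tau((y_N-\lambda)_+^2)$ obeys a good-$\lambda$ inequality of the classical shape, and one integration finishes the argument. No weak maximal operators are needed, and Cuculescu projections of different levels are never compared. The constant obtained is $3p$ for all $2\leq p<\infty$. We also show by an example that the testing conditions must be imposed on both $y$ and $-y$, as the original proof tacitly does.
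\end{abstract}

\maketitle

\section{Introduction}

A good-$\lambda$ inequality compares two nonnegative random variables through their tails. The method comes from the work of Burkholder and Gundy \cite{BG,Bu}, and it is typically applied through an estimate such as
\begin{equation}\label{classical}
\Prob(Y>\beta\lambda)\leq \alpha\,\Prob(Y>\lambda)+\Prob(X>\delta\lambda),\qquad \lambda>0.
\end{equation}
If $Y\in L^p$ and $\alpha\beta^p<1$, one integrates against $\lambda^{p-1}\mathrm{d}\lambda$ and absorbs the first term on the right into the left-hand side. The outcome is $\|Y\|_p\leq\delta^{-1}(\beta^{-p}-\alpha)^{-1/p}\|X\|_p$.

The basic $L^p$ inequalities for noncommutative martingales were found by other means. Pisier and Xu \cite{PX} proved the Burkholder--Gundy inequalities, Junge \cite{J} proved Doob's inequality, and Junge and Xu \cite{JX} proved the Burkholder/Rosenthal inequalities. The growth of the constants was studied in \cite{JX2,R1,R2}. A good-$\lambda$ method for this setting was later introduced by Jiao, Os\k ekowski and Wu \cite{JOW}. Their main result \cite[Theorem 3.6]{JOW} concerns a self-adjoint martingale $y=(y_n)_{n=0}^N$ controlled by two operators $x_N$, $z_N$ through certain \emph{testing conditions}. It asserts that
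\begin{equation}\label{JOWbound}
\|y_N\|_p\leq \frac{12p}{\big(1-(1+1/p)^{2-p}\big)^{1/2}}\big(\|x_N\|_p^2+\|z_N\|_p^2\big)^{1/2},\qquad 2<p<\infty.
\end{equation}
They derive from it several of the results just listed, together with new estimates for tangent sequences and Riesz transforms. Their method has since been applied in symmetric operator spaces by Jiao, Zanin and Zhou and by Wu, Xia and Zhou; see \cite{WXZ} and the account given there.

The proof of \eqref{JOWbound} in \cite{JOW} uses Cuculescu's projections \cite{Cu}, and its length is due largely to the fact that they do not depend monotonically on the level. The projections of two different levels are first compared by an induction in time. Monotonicity is then restored by taking infima over geometric sequences of levels, as in \cite{R1}. These infima are assembled into two weak maximal operators, whose integrability has to be checked separately. Finally, Kaplansky's formula leads back to $y_N$.

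We show that all these steps can be dropped if the tail of $y_N$ is measured by
\begin{equation}\label{defF}
F(\lambda)=\tau\big((y_N-\lambda)_+^2\big),\qquad\lambda>0.
\end{equation}
The Cuculescu projection of a single level is estimated from both sides in terms of $F$ and then eliminated. What remains is
$$F(\beta\lambda)\leq \frac{2\delta^2}{(\beta-1)^2}F(\lambda)+2\tau\big((x_N^2+z_N^2-\delta^2\lambda^2)_+\big),$$
which can be integrated exactly like \eqref{classical}. This gives \eqref{JOWbound} with the smaller constant $3p$, which stays bounded as $p\downarrow2$. The two good-$\lambda$ inequalities of \cite{JOW} also follow, in one line each.

One point in the statement needs correction. The testing conditions only see the upward excursions of $y$. In \cite[Theorem 3.6]{JOW} they are assumed for $y$, while the proof applies them to $-y$ as well. Example \ref{ex} shows that \eqref{JOWbound} is false without the second assumption. We therefore bound $(y_N)_+$ under the hypothesis as printed, and $y_N$ under the hypothesis which the original proof uses. The applications in \cite{JOW} are not affected. All numbering and comments refer to the arXiv version of \cite{JOW}; we have not had access to the journal version.

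Several ingredients are borrowed. The estimate \eqref{energy} below is taken from the proof of \cite[Theorem 3.4]{JOW}, and we prove it again in full. Removing the corner of an operator cut out by a Cuculescu projection is familiar from the Gundy decomposition of Parcet and Randrianantoanina \cite{PR}. An $L^2$ bound for such a remainder, and a truncation like the one in our Theorem \ref{goodlambda}, appear in \cite[Lemmas 2.1 and 4.2]{JOWZ}. Lemma \ref{doob} is a form of the maximal inequality of Doob and Cuculescu, and the use of integrated tails goes back at least to the Garsia--Neveu lemma \cite{Ga,Ne}. Our contribution is to run the whole argument through the function $F$.

Section 2 fixes the notation. Section 3 contains the proof and the example. In Section 4 we record the constants which result in two standard inequalities.

\section{Preliminaries}

Let $\M$ be a von Neumann algebra with unit $I$ and a normal semifinite faithful trace $\tau$. We write $L^p=L^p(\M,\tau)$ and refer to \cite{PX2} for these spaces. If $a$ is self-adjoint and $\tau$-measurable, then $I_B(a)$ is its spectral projection for the Borel set $B$, $a_+=aI_{(0,\infty)}(a)$ is its positive part, and $a-\lambda$ means $a-\lambda I$. For a Borel function $f\geq0$, the number $\tau(f(a))$ is the integral of $f$ against the measure $B\mapsto\tau(I_B(a))$.

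Besides H\"older's inequality and the positivity of $\tau$, we use three elementary facts.
\begin{enumerate}[(a)]
\item If $a,a'\in L^2$ and $0\leq a\leq a'$, then $\|a\|_2\leq\|a'\|_2$. Indeed, $\|a'\|_2^2-\|a\|_2^2=\tau((a'-a)(a'+a))\geq0$.
\item If $e,f,e',f'$ are projections with $ee'=0$ or $ff'=0$, then $eL^2f$ is orthogonal to $e'L^2f'$. Also, $\|eaf\|_2\leq\|a\|_2$.
\item If $e$ is a projection of finite trace and $a\in L^r+\M$, then $ea\in L^q$ for $1\leq q\leq r$.
\end{enumerate}

Let $(\M_n)_{n\geq0}$ be an increasing sequence of von Neumann subalgebras of $\M$ on which $\tau$ is semifinite, with trace preserving conditional expectations $\CE_n$. Each $\CE_n$ is a positive $\M_n$-bimodule map and a contraction on $L^p$ for $1\leq p\leq\infty$. A finite martingale is a sequence $y=(y_n)_{n=0}^N$ in $L^1+\M$ such that $y_n=\CE_n(y_N)$. We put $y_{-1}=0$ and $dy_n=y_n-y_{n-1}$. The differences of a martingale in $L^2$ are pairwise orthogonal.

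\section{Noncommutative good-$\lambda$ inequalities}

Throughout this section $2\leq p<\infty$, $y=(y_n)_{n=0}^N$ is a self-adjoint martingale, and $x_N,z_N\in L^p$ are self-adjoint. We set
$$b=x_N^2+z_N^2\in L^{p/2}$$
and define $F$ by \eqref{defF}. The first subsection is motivation only. The proof occupies the three subsections after it.

\subsection{On the choice of the tail function}

Let $y$ be a classical martingale, and let $\sigma$ be the first time at which $y_n\geq\lambda$. On $\{\sigma\leq N\}$ we have $y_N-\lambda=(y_\sigma-\lambda)+(y_N-y_\sigma)$. The two summands are orthogonal, and the first lies between $0$ and $dy_\sigma$. Suppose that, in mean square on this event, $z_N$ controls the jump $dy_\sigma$ and $x_N$ controls $y_N-y_\sigma$. Since $y_N<\lambda$ outside the event, we get
\begin{equation}\label{c1}
F(\lambda)\leq\E\big(b\,1_{\{\sigma\leq N\}}\big).
\end{equation}
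In the other direction, Doob's weak type inequality for the submartingale $(y_n-s)_+^2$ gives
\begin{equation}\label{c2}
(\lambda-s)^2\,\Prob(\sigma\leq N)\leq F(s),\qquad 0<s<\lambda.
\end{equation}
Both estimates involve the same stopping time. This is what makes them suitable for operators.

\subsection{Noncommutative version of \eqref{c1}}

Fix $\lambda>0$. The Cuculescu projections of $y$ at the level $\lambda$ are given by $R_{-1}=I$ and
$$R_n=R_{n-1}I_{(-\infty,\lambda)}(R_{n-1}y_nR_{n-1}),\qquad 0\leq n\leq N.$$
We write $R_n^\lambda$ when the level has to be displayed. Put
$$e_n=R_{n-1}-R_n,\qquad w_n=y_n-\lambda.$$

\begin{lemma}\label{cuc}
The $R_n$ are decreasing projections, and $R_n\in\M_n$ for $n\geq 0$. Moreover,
\begin{enumerate}[{\rm (i)}]
\item $R_nw_nR_n\leq0$ for $-1\leq n\leq N$;
\item $e_nw_nR_{n-1}=e_nw_ne_n\geq0$ for $0\leq n\leq N$;
\item if $y_N\in L^p$, then $\tau(e_n)<\infty$ for $0\leq n\leq N$.
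\end{enumerate}
\end{lemma}

\begin{proof}
Let $a=R_{n-1}y_nR_{n-1}$. Since $\lambda>0$, we have $I_{[\lambda,\infty)}(a)\leq R_{n-1}$, and so $e_n=I_{[\lambda,\infty)}(a)$. This gives the first assertion, by induction, and also (iii). Next, $R_nw_nR_n=R_n(a-\lambda)R_n\leq0$, while $w_{-1}=-\lambda$. Finally, $e_nw_nR_{n-1}=e_n(a-\lambda)$ is positive and supported by $e_n$.
\end{proof}

\begin{definition}\label{testing}
The triple $(x_N,y,z_N)$ satisfies the \emph{testing conditions at the level $\lambda$} if
\begin{align}
\sum_{0\leq n<k\leq N}\|e_n\,dy_kR_{n-1}\|_2^2&\leq\tau\big((I-R_N)x_N^2\big),\label{T1}\\
\tau(P\,dy_k^2P)&\leq\tau(Pz_N^2P),\label{T2}
\end{align}
the latter for all $0\leq k\leq N$ and all projections $P\in\M_k$.
\end{definition}

After division by $\lambda^2$, these are exactly the conditions of \cite[Definition 3.2]{JOW} for the triple $(x_N/\lambda,y/\lambda,z_N/\lambda)$. We first dispose of integrability.

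\begin{lemma}\label{integrable}
Condition \eqref{T2} implies that $y_N\in L^p$.
\end{lemma}

\begin{proof}
Let $h=\CE_k(z_N^2)$ and $d=dy_k^2-h$. If $d_+\neq0$, choose a nonzero projection $P\in\M_k$ of finite trace below $I_{(0,\infty)}(d)$. Then $PdP$ is positive and nonzero, and $\tau(PhP)$ is finite. Hence $\tau(P\,dy_k^2P)>\tau(PhP)=\tau(Pz_N^2P)$, contrary to \eqref{T2}. Thus $dy_k^2\leq h\in L^{p/2}$ for every $k$.
\end{proof}

By Lemma \ref{cuc}(iii) and (c), all the traces and $L^2$ norms below are therefore finite.

\begin{theorem}\label{upper}
If $(x_N,y,z_N)$ satisfies the testing conditions at the level $\lambda$, then
\begin{equation}\label{nc1}
F(\lambda)\leq2\tau\big((I-R_N^\lambda)b\big).
\end{equation}
\end{theorem}

\begin{proof}
\emph{Step 1.} Let $D=w_N-R_Nw_NR_N$. Telescoping the sequence $R_nw_NR_n$ gives
$$D=\sum_{n=0}^N\big(e_nw_NR_{n-1}+R_nw_Ne_n\big).$$
The $2N+2$ summands are pairwise orthogonal by (b), because $e_ne_m=0$ for $m\neq n$ and $e_nR_m=0$ for $m\geq n$. Also $\|R_nw_Ne_n\|_2=\|e_nw_NR_n\|_2\leq\|e_nw_NR_{n-1}\|_2$. On the other hand, $w_N\leq D$ by Lemma \ref{cuc}(i). With $P=I_{(0,\infty)}(w_N)$ this yields $0\leq(w_N)_+\leq PDP$. By (a) and (b), we conclude that
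\begin{equation}\label{corner}
F(\lambda)\leq\|D\|_2^2\leq2\sum_{n=0}^N\|e_nw_NR_{n-1}\|_2^2.
\end{equation}

\emph{Step 2.} Since $e_n,R_{n-1}\in\M_n$, the sequence $(e_nw_kR_{n-1})_{k=n}^N$ is a martingale in $L^2$. Hence
$$\|e_nw_NR_{n-1}\|_2^2=\|e_nw_nR_{n-1}\|_2^2+\sum_{k=n+1}^N\|e_n\,dy_kR_{n-1}\|_2^2.$$
As $e_n\leq R_{n-1}$, Lemma \ref{cuc} gives
$$0\leq e_nw_nR_{n-1}=e_nw_{n-1}e_n+e_n\,dy_ne_n\leq e_n\,dy_ne_n.$$
So $\|e_nw_nR_{n-1}\|_2^2\leq\|e_n\,dy_n\|_2^2\leq\tau(e_nz_N^2)$, by (a), (b) and \eqref{T2}. Summing over $n$ and using \eqref{T1}, we obtain
\begin{equation}\label{energy}
\sum_{n=0}^N\|e_nw_NR_{n-1}\|_2^2\leq\tau\big((I-R_N)b\big).
\end{equation}
Together with \eqref{corner}, this proves \eqref{nc1}.
\end{proof}

\subsection{Noncommutative version of \eqref{c2}}

The second estimate does not need the testing conditions.

\begin{lemma}\label{doob}
If $y_N\in L^p$ and $0<s<\lambda$, then
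\begin{equation}\label{nc2}
(\lambda-s)^2\,\tau(I-R_N^\lambda)\leq F(s).
\end{equation}
\end{lemma}

\begin{proof}
Let $e=I-R_N^\lambda=\sum_ne_n$. The martingale property and Lemma \ref{cuc}(ii) give $\tau(ew_N)=\sum_n\tau(e_nw_n)\geq0$. By the Cauchy--Schwarz inequality,
\[
(\lambda-s)\tau(e)\leq\tau\big(e(y_N-s)\big)\leq\tau\big(e(y_N-s)_+\big)\leq\tau(e)^{1/2}F(s)^{1/2}.\qedhere
\]
\end{proof}

We can now eliminate the projections.

\begin{theorem}\label{goodlambda}
Let $\beta>1$ and $\delta,\lambda>0$. If $(x_N,y,z_N)$ satisfies the testing conditions at the level $\beta\lambda$, then
\begin{equation}\label{gl}
F(\beta\lambda)\leq\frac{2\delta^2}{(\beta-1)^2}F(\lambda)+2\tau\big((b-\delta^2\lambda^2)_+\big).
\end{equation}
\end{theorem}

\begin{proof}
Let $e=I-R_N^{\beta\lambda}$. Since $b\leq\delta^2\lambda^2+(b-\delta^2\lambda^2)_+$, Theorem \ref{upper} gives
$$F(\beta\lambda)\leq2\tau(eb)\leq2\delta^2\lambda^2\tau(e)+2\tau\big((b-\delta^2\lambda^2)_+\big).$$
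By Lemma \ref{doob}, $\lambda^2\tau(e)\leq(\beta-1)^{-2}F(\lambda)$.
\end{proof}

\begin{remark}
The two good-$\lambda$ inequalities of \cite{JOW} are contained in the above. Assume the testing conditions at the level $1$. Since $(I-R_N^1)w_N=(I-R_N^1)D$, the estimates \eqref{corner} and \eqref{energy} give
$$\tau\big((I-R_N^1)(y_N-1)^2\big)\leq\|D\|_2^2\leq2\tau\big((I-R_N^1)b\big),$$
which is \cite[Theorem 3.4]{JOW}. For $\beta>1$, the estimates \eqref{nc2} and \eqref{nc1} give
$$(\beta-1)^2\tau(I-R_N^\beta)\leq F(1)\leq2\tau\big((I-R_N^1)b\big),$$
which is \cite[Theorem 3.5]{JOW} with the constant $2$ in place of $4$.
\end{remark}

\subsection{Proof of the moment estimate}

It remains to integrate \eqref{gl}.

\begin{theorem}\label{main}
Let $2\leq p<\infty$, let $y=(y_n)_{n=0}^N$ be a self-adjoint martingale, and let $x_N,z_N\in L^p$ be self-adjoint. Suppose that $(x_N,y,z_N)$ satisfies the testing conditions at every level $\lambda>0$. Then $y_N\in L^p$ and
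\begin{equation}\label{onesided}
\|(y_N)_+\|_p^p\leq\tfrac12(3p)^p\,\|x_N^2+z_N^2\|_{p/2}^{p/2}.
\end{equation}
If $(x_N,-y,z_N)$ also satisfies these conditions at every level, then
\begin{equation}\label{twosided}
\|y_N\|_p\leq3p\,\big(\|x_N\|_p^2+\|z_N\|_p^2\big)^{1/2}.
\end{equation}
\end{theorem}

\begin{proof}
Lemma \ref{integrable} gives $y_N\in L^p$. For $p=2$, let $\lambda\downarrow0$ in the bound $F(\lambda)\leq2\tau(b)$, which follows from \eqref{nc1}. This proves \eqref{onesided} in that case.

Now let $p>2$. For $u\geq0$ we have
\begin{align*}
\int_0^\infty\lambda^{p-3}(u-\lambda)_+^2\,\mathrm{d}\lambda&=\frac{2u^p}{p(p-1)(p-2)},\\
\int_0^\infty\lambda^{p-3}(u-\delta^2\lambda^2)_+\,\mathrm{d}\lambda&=\frac{2\delta^{2-p}u^{p/2}}{p(p-2)}.
\end{align*}
Integrate \eqref{gl} against $\lambda^{p-3}\mathrm{d}\lambda$, and apply Tonelli's theorem to the spectral measures of $(y_N)_+$ and $b$. All the terms are finite, so we may rearrange them to get
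$$\left(\beta^{2-p}-\frac{2\delta^2}{(\beta-1)^2}\right)\|(y_N)_+\|_p^p\leq2(p-1)\,\delta^{2-p}\,\|b\|_{p/2}^{p/2}.$$
Take $\beta=1+1/p$ and $\delta=1/(3p)$. Then $\beta^{p-2}<3$, so the expression in parentheses exceeds $\frac13-\frac29=\frac19$. Therefore
$$\|(y_N)_+\|_p^p\leq\frac{2(p-1)}{p^2}\,(3p)^p\,\|b\|_{p/2}^{p/2},$$
and \eqref{onesided} follows because $4(p-1)\leq p^2$.

To obtain \eqref{twosided}, add the estimates \eqref{onesided} for $y$ and $-y$, and use $\|b\|_{p/2}\leq\|x_N\|_p^2+\|z_N\|_p^2$.
\end{proof}

In the language of \cite[Theorem 3.6]{JOW}, the hypothesis of \eqref{twosided} says that $(x_N/\mu,y/\mu,z_N/\mu)$ satisfies the testing conditions for every $\mu\neq0$. The statement there asks this for $\mu>0$. Negative $\mu$ enter its proof when the operator $a_N^-$ is estimated by symmetry, and they cannot be omitted.

\begin{example}\label{ex}
Let $(\xi_n)_{n\geq0}$ be a simple symmetric random walk started at $0$, and let $T$ be its first visit to $1$. Put $y_n=\xi_{n\wedge T}$, $x_N=0$ and $z_N=1$. Condition \eqref{T2} holds because $|dy_k|\leq1$. If $\lambda>1$, then all $e_n$ vanish. If $0<\lambda\leq1$, then $e_n=1_{\{T=n\}}$, so $e_n\,dy_k=0$ for $k>n$. Thus \eqref{T1} holds at every level. Nevertheless,
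$$\|y_N\|_p^2\geq\|y_N\|_2^2=\E(T\wedge N)\longrightarrow\E T=\infty\qquad\mbox{as }N\to\infty,$$
while the right-hand side of \eqref{JOWbound} does not depend on $N$.
\end{example}

\section{Two classical inequalities revisited}

In practice the hypothesis on $-y$ comes for free. The verifications of the testing conditions in \cite[Sections 4--6]{JOW} involve $y$ only through the squares $dy_k^2$, so they apply to both signs. The same is true of the strong testing conditions \cite[Definition 3.3]{JOW}, namely
\begin{equation}\label{strong}
\sum_{k=n+1}^N\CE_n(dy_k^2)\leq\CE_n(x_N^2),\qquad dy_n^2\leq\CE_n(z_N^2),\qquad 0\leq n\leq N.
\end{equation}
The second of these implies \eqref{T2}. The first implies \eqref{T1} at every level, since
$$\sum_{k>n}\|e_n\,dy_kR_{n-1}\|_2^2\leq\sum_{k>n}\tau\big(e_n\CE_n(dy_k^2)\big)\leq\tau(e_nx_N^2).$$
Hence \eqref{strong} yields \eqref{twosided}. As an illustration, we obtain the upper Burkholder--Gundy and Burkholder/Rosenthal inequalities of \cite{PX,JX} with explicit constants.

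\begin{theorem}
Let $2\leq p<\infty$ and let $y=(y_n)_{n=0}^N$ be a self-adjoint martingale in $L^p$. Put $S=(\sum_{k=0}^Ndy_k^2)^{1/2}$ and $s=(\sum_{k=1}^N\CE_{k-1}(dy_k^2))^{1/2}$. Then
$$\|y_N\|_p\leq3\sqrt2\,p\,\|S\|_p\qquad\mbox{and}\qquad\|y_N\|_p\leq3p\bigg(\|s\|_p^2+\Big(\sum_{k=0}^N\|dy_k\|_p^p\Big)^{2/p}\bigg)^{1/2}.$$
\end{theorem}

\begin{proof}
For the first estimate take $x_N=z_N=S$. For the second take $x_N=s$ and $z_N=(\sum_k|dy_k|^p)^{1/p}$; here $dy_n^2\leq z_N^2$ because $t\mapsto t^{2/p}$ is operator monotone. In both cases \eqref{strong} holds, and \eqref{twosided} applies.
\end{proof}

The best constant in the first estimate is $p-1$ for classical martingales \cite{Bu2}, so the linear growth in Theorem \ref{main} cannot be improved. In the second estimate the optimal order is $p/\log p$, as was recently shown by Jiao, Os\k ekowski, Wu and Zuo \cite{JOWZ} with different methods.

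\end{document}
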